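\documentclass[runningheads,10pt]{llncs}
\usepackage{amsmath,amssymb,xspace,tikz}

\newtheorem{prop}{Proposition}
\newtheorem{clm}{Claim}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Wone}{\textsf{\textup{W[1]}}}
\newcommand{\FPT}{\textsf{\textup{FPT}}\xspace}
\newcommand{\asm}{\textup{\textsc{ASM}}\xspace}
\newcommand{\ams}{\textup{\textsc{LS-ASM}}\xspace}
\newcommand{\is}{\textup{\textsc{Independent Set}}\xspace}
\newcommand{\defproblem}[3]{\par\smallskip\noindent\fbox{%
\begin{minipage}{.96\textwidth}#1\\ \textbf{Input:} #2\\
\textbf{Question:} #3\end{minipage}}\par\smallskip}

\begin{document}

\title{A Short Proof of the Parameterized Hardness of Almost Stable Marriage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Hardness of Almost Stable Marriage}
\institute{}
\maketitle

\begin{abstract}
When preference lists are incomplete, a matching can be larger than a stable
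one only at the price of blocking edges. The \textsc{Almost Stable Marriage}
problem asks whether $t$ additional pairs can be matched with at most $k$
blocking edges. Gupta, Jain, Roy, Saurabh and Zehavi proved that it is
\Wone-hard with respect to $k+t$, even when every list has length at most four.
We give a much shorter proof, by a reduction from \textsc{Independent Set} that
replaces each vertex by a path and each edge by a single edge. The lists have
length at most three, they follow a master list, and both $k$ and $t$ equal the
size of the independent set. The reduction therefore also gives a tight bound
under the Exponential Time Hypothesis. It covers their two hardness results for
the local search variant as well, and we add a short branching algorithm for
that variant.
\end{abstract}

\section{Introduction}

A central authority that assigns students to schools, or doctors to hospitals,
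usually has two aims. It wants to place many applicants, and it wants no two
participants to have a reason to bypass the assignment. Gale and
Shapley~\cite{GS62} showed that the second aim can always be met. However, the
Rural Hospital Theorem~\cite{GS85} says that, with strict preferences, all
stable outcomes match the same agents. To place more applicants one has to
tolerate some instability, and it is natural to ask how much.

Formally, a market is a bipartite graph whose vertices, the \emph{agents}, rank
their neighbors strictly and prefer any neighbor to being unmatched. An edge
\emph{blocks} a matching if each of its endpoints prefers the other to its
situation in the matching. A matching without blocking edges is \emph{stable}.
Gupta, Jain, Roy, Saurabh and Zehavi~\cite{GJRSZ} studied the following problem.

\defproblem{\textsc{Almost Stable Marriage} (\asm)}
{A bipartite graph, the preference lists $\mathcal L$ of its vertices, and
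integers $k,t\ge 0$.}
{Is there a matching that has at most $k$ blocking edges, and at least $t$ more
edges than a stable matching?}

Its \textsf{NP}-hardness follows from the work of Bir\'o, Manlove and
Mittal~\cite{BMM10}. The main hardness theorem of~\cite[Theorem~1]{GJRSZ} says
that \asm is \Wone-hard with respect to $k+t$ on graphs of maximum degree four.
The purpose of this paper is to give a simple proof of that theorem, in the
following stronger form.

\begin{theorem}\label{thm:asm}
\asm is \Wone-hard with respect to $k+t$, even when the maximum degree is at
most three, $k=t$, and the preferences follow a master list.
\end{theorem}

The proof in~\cite{GJRSZ} starts from \textsc{Multicolored Clique} on regular
graphs, padded to sizes that are powers of two. It uses vertex gadgets, edge
gadgets, and two binary selection trees for every color class and for every pair
of classes. Its analysis takes seventeen claims.

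We start from \is and use one kind of gadget. Each vertex becomes a path on
which all agents prefer the neighbor closer to the middle. Augmenting along such
a path gains one pair and creates one blocking edge. Each edge of the input
becomes an edge between two paths, and it blocks when both paths are augmented.
No gadget is needed to force a selection: a single count shows that a solution
must augment exactly $k$ of the paths. Section~\ref{sec:asm} contains the whole
proof.

Gupta et al.\ also consider a local search variant, in which the new matching
has to stay close to a given stable one.

\defproblem{\textsc{Local Search-ASM} (\ams)}
{An instance of \asm, a stable matching $\mu$, and an integer $q\ge0$.}
{Does the \asm instance have a solution $\eta$ with $|\mu\triangle\eta|\le q$?}

They prove two hardness results for it, the second by a separate
construction~\cite[Theorems~2 and~3]{GJRSZ}. Both follow at once from the lemma
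behind Theorem~\ref{thm:asm}.

\begin{theorem}\label{thm:ls1}
\ams is \Wone-hard with respect to $k+t$, even when the maximum degree is at
most three.
\end{theorem}

\begin{theorem}\label{thm:ls2}
\ams is \Wone-hard with respect to $k+q+t$.
\end{theorem}

Their remaining result is an algorithm for \ams with running time
$2^{\OO(q\log d)+o(dq)}N^{\OO(1)}$, where $N$ is the number of agents and $d$ is
the maximum degree. It combines two rounds of random separation, a knapsack
routine and derandomization. In Section~\ref{sec:fpt}, which is independent of
the hardness proofs, we obtain a slightly better bound by plain branching.

\begin{theorem}\label{thm:fpt}
\ams can be solved deterministically in time $2^{\OO(q\log d)}N^{\OO(1)}$.
\end{theorem}

\smallskip
\noindent\textbf{Related Work:}
The closest work is~\cite{GJRSZ}, and we borrow from its vertex gadget. That
gadget is a path whose agents all prefer the direction of one distinguished
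edge, with outside neighbors ranked between the two path neighbors. The idea of
letting distinguished edges use up the whole budget of blocking edges is also
there. What we change is the position of the distinguished edge, which we move
from the end of the path to its middle. An augmentation then hurts many agents
on \emph{both} sides of the market, so two paths can be joined directly and edge
gadgets become unnecessary. The count that replaces the selection trees is the
other new ingredient.

Earlier, Mnich and Schlotter~\cite{MS20} used path-like gadgets in a reduction
from \textsc{Multicolored Clique} to the problem of covering prescribed agents
with few blocking edges. Their instances already have degree three and master
lists. Degree three for \ams is also attributed in~\cite{CRS25} to Gupta et al.,
so we claim no novelty for these two restrictions. Chen, Hermelin, Sorge and
Yedidsion~\cite{CHSY18} reduced from a multicolored version of \is to show that
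minimizing blocking edges is \Wone-hard in the non-bipartite \textsc{Stable
Roommates} setting, with lists of length five.

The theorem of Gupta et al.\ has since been extended in other directions.
Schlotter and Cseh~\cite{SC22} showed hardness with respect to $k$ for $t=1$,
with master lists. Chen, Roy and Simola~\cite{CRS25} ruled out \FPT
approximation of the number of blocking edges. Their reduction modifies that
of~\cite{GJRSZ} and starts from \textsc{Clique}; it has vertex, edge, selector
and connector gadgets, and unbounded degree. We do not reprove these two
extensions. Eiben et al.~\cite{EGNRWY} record that \asm has no
$N^{o(\sqrt{k+t})}$-time algorithm under the Exponential Time Hypothesis (ETH).
Our reduction preserves the parameter, and so removes the square root
(Corollary~\ref{cor:eth}).

\section{Preliminaries}

\emph{Sets.} We write $[h]$ for $\{1,\dots,h\}$ and $\triangle$ for symmetric
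difference.

\noindent\emph{Graphs.} Graphs are simple. For a set $D$ of edges, $V(D)$ is the
set of their endpoints. A matching $\eta$ \emph{saturates} the agents in
$V(\eta)$. Preferences \emph{follow a master list} if they are all restrictions
of one linear order of the agents. As in~\cite{GJRSZ}, an edge is \emph{static}
if its endpoints are each other's first choice. Two facts are immediate from the
definitions. A static edge blocks every matching that omits it, and an agent
matched to its first choice lies on no blocking edge.

The problem \is asks whether a graph has $k$ pairwise non-adjacent vertices.
Apart from the fact that all stable matchings of an instance have the same
size~\cite{GS85}, the hardness proofs rely only on the following.

\begin{prop}[\cite{DF95,CHKX06}]\label{prop:is}
\is is \Wone-hard with respect to $k$. Unless ETH fails, it cannot be solved on
$n$-vertex graphs in time $f(k)n^{o(k)}$ for any computable function $f$.
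\end{prop}

\section{\Wone-hardness of \asm}\label{sec:asm}

Let $(G,k)$ be an instance of \is with $n$ vertices and $m\ge1$ edges. Give each
edge $e$ a label $\lambda(e)\in[h]$. For Theorem~\ref{thm:asm} we take $h=m$ and
distinct labels. The correctness proof works for any labeling, which will be
useful in Section~\ref{sec:ls}.

\medskip
\noindent\textbf{Construction.} We build a graph $G'$ with preference lists
$\mathcal L$; see Figure~\ref{fig}.
\begin{itemize}
\item For each vertex $v$ of $G$, create a path
\[
P_v=(x^v_{2h+1},\dots,x^v_1,x^v_0,\;y^v_0,y^v_1,\dots,y^v_{2h+1}).
\]
We call $x^v_0y^v_0$ its \emph{middle edge}. The subscript of an agent is its
\emph{level}, and an agent is \emph{even} or \emph{odd} according to its level.
\item For each edge $e=uv$ of $G$, with its endpoints named in an arbitrary
order, add the edge $x^u_{2\lambda(e)}y^v_{2\lambda(e)}$. We call it a
\emph{link}.
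\item List all agents by nondecreasing level, and let every agent rank its
neighbors according to this master list.
\end{itemize}
Thus the middle edges are static, and the first choice of any agent of positive
level is its path neighbor one level lower.

\smallskip
\noindent\textbf{Parameter:} We allow $k$ blocking edges and set $t=k$.

\smallskip
The graph $G'$ is bipartite: one side consists of the even $x$-agents and the
odd $y$-agents. If the labels are distinct, then every agent lies on at most one
link, so the maximum degree is at most three.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.3cm,y=1.6cm,
  ag/.style={circle,draw,inner sep=0pt,minimum size=6.5mm,font=\small}]
\foreach \w/\row in {u/1,v/0}{
  \foreach \lev/\col in {0/gray!30,1/white,2/gray!30,3/white}{
    \node[ag,fill=\col] (x\w\lev) at (-0.5-\lev,\row) {$x^{\w}_{\lev}$};
    \node[ag,fill=\col] (y\w\lev) at (0.5+\lev,\row) {$y^{\w}_{\lev}$};}
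  \draw (x\w3)--(x\w2) (x\w1)--(x\w0) (y\w0)--(y\w1) (y\w2)--(y\w3);
  \draw[line width=2pt] (x\w2)--(x\w1) (x\w0)--(y\w0) (y\w1)--(y\w2);}
\draw[dashed] (xu2) to[out=-45,in=135] (yv2);
\end{tikzpicture}
\caption{The graph $G'$ when $G$ is a single edge $uv$. Even agents are shaded,
the edges of $\mu$ are thick, and the link is dashed.}\label{fig}
\end{figure}

\medskip
\noindent\textbf{Correctness.} Let $\mu$ consist of the middle edges and the
edges $x^v_{2j-1}x^v_{2j}$ and $y^v_{2j-1}y^v_{2j}$, for all $v\in V(G)$ and
$j\in[h]$.

\begin{clm}\label{clm:mu}
The matching $\mu$ is stable, and there are exactly $|\mu|+n$ even agents.
\end{clm}

\begin{proof}
Every edge has an even endpoint, and $\mu$ gives every even agent its first
choice. Hence $\mu$ is stable. Each of the $n$ paths contains $2h+1$ edges of
$\mu$ and $2h+2$ even agents. \qed
\end{proof}

\begin{lemma}\label{lem:main}
$G$ has an independent set of size $k$ if and only if $G'$ has a matching $\eta$
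of size at least $|\mu|+k$ with at most $k$ blocking edges. In that case $\eta$
can be chosen with $|\mu\triangle\eta|=(4h+3)k$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $S$ be an independent set of size $k$. Obtain $\eta$ from
$\mu$ by augmenting along $P_v$ for each $v\in S$; that is, on these paths match
every even agent to its path neighbor one level higher. Then $|\eta|=|\mu|+k$
and $|\mu\triangle\eta|=(4h+3)k$.

If $v\in S$, all odd agents of $P_v$ have their first choice, so only the middle
edge of $P_v$ can block. If $v\notin S$, all even agents of $P_v$ have their
first choice, so no edge of $P_v$ blocks, and neither does any link that meets
$P_v$. As $S$ is independent, every link meets a path of the second kind. Hence
at most $k$ edges block $\eta$.

$(\Leftarrow)$ Given $\eta$, let $S$ be the set of vertices $v$ whose middle
edge is not in $\eta$. These middle edges block $\eta$, so $|S|\le k$. Let
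$\ell$ be the number of links in $\eta$. Middle edges and links have two even
endpoints, and every other edge has one. Counting the even agents saturated by
$\eta$, and using Claim~\ref{clm:mu}, we get
\begin{equation}\label{eq:count}
|\eta|+(n-|S|)+\ell\;\le\;|\mu|+n .
\end{equation}
Therefore $k\le|\eta|-|\mu|\le|S|-\ell\le k$, and equality holds throughout. So
$|S|=k$, the matching $\eta$ contains no link, and, since \eqref{eq:count} is
tight, $\eta$ saturates every even agent.

Let $v\in S$. The agent $x^v_0$ is saturated, but not by the middle edge, so its
partner is $x^v_1$. This forces the partner of $x^v_2$ to be $x^v_3$, and so on.
The same holds for the $y$-agents. Thus every even agent of $P_v$ has a partner
one level higher.

If two vertices of $S$ were adjacent, the corresponding link would join two
agents of the same level, both with partners of a higher level. It would block
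$\eta$ in addition to the $k$ middle edges, which is impossible. Hence $S$ is an
independent set of size $k$. \qed
\end{proof}

With $h=m$ and distinct labels, $G'$ has $N=n(4m+4)$ agents and is built in
polynomial time. By Claim~\ref{clm:mu} and Lemma~\ref{lem:main}, the \asm
instance $(G',\mathcal L,k,t)$ is equivalent to $(G,k)$, and $k+t=2k$. By
Proposition~\ref{prop:is}, this proves Theorem~\ref{thm:asm}. As $N=\OO(n^3)$,
it also proves the following.

\begin{corollary}\label{cor:eth}
Unless ETH fails, \asm cannot be solved in time $f(k+t)N^{o(k+t)}$ for any
computable $f$, even under the restrictions of Theorem~\ref{thm:asm}.
\end{corollary}

The exponent is optimal up to a constant factor. Indeed, the usual method of
guessing the blocking edges~\cite{BMM10} solves \asm in time $N^{\OO(k)}$:
delete at most $k$ edges in every possible way, and check the size of a stable
matching of what remains.

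\section{\Wone-hardness of \ams}\label{sec:ls}

Add the stable matching $\mu$ and the bound $q=(4h+3)k$ to the instance of
Section~\ref{sec:asm}. By Lemma~\ref{lem:main}, the resulting instance of \ams
is equivalent to $(G,k)$ for every labeling.

\subsection{Proof of Theorem~\ref{thm:ls1}}
Take $h=m$ and distinct labels. The maximum degree is at most three, and
$k+t=2k$. \qed

\subsection{Proof of Theorem~\ref{thm:ls2}}
Take $h=1$, so that all labels are equal. Then $q=7k$ and $k+q+t=9k$. \qed

\section{\FPT Algorithm for \ams}\label{sec:fpt}

Let $(G,\mathcal L,\mu,k,q,t)$ be an instance of \ams. We may assume $d\ge2$, as
otherwise $\mu$ is a maximum matching. Like Gupta et al., we split
$\mu\triangle\eta$ into pieces that do not interact. We then find the pieces by
an exchange argument of the kind known as greedy localization for packing
problems (see, e.g.,~\cite{JZC04}).

If $D$ is a set of edges such that $\mu\triangle D$ is a matching, its
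\emph{type} is the triple $(|D|,\,|\mu\triangle D|-|\mu|,\,b)$, where $b$ is the
number of edges blocking $\mu\triangle D$. The type determines whether
$\mu\triangle D$ is a solution. Call $D$ a \emph{move} if, in addition, $D$ is
nonempty and $G[V(D)]$ is connected. Two moves \emph{conflict} if their vertex
sets intersect or are joined by an edge. A \emph{packing} is a family of
pairwise non-conflicting moves.

\begin{lemma}\label{lem:pack}
$\mu\triangle D$ is a matching if and only if $D$ is the union of a packing. The
type of such a union is the sum of the types of its moves.
\end{lemma}

\begin{proof}
Split $D$ into $D_1,\dots,D_r$ along the components of $G[V(D)]$. If $D$ is the
union of a packing, these parts are its moves. An agent in $V(D_i)$ lies on the
same edges of $\mu\triangle D$ as of $\mu\triangle D_i$. An agent outside
$V(D_i)$ is unaffected by $D_i$. So $\mu\triangle D$ is a matching exactly when
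every $\mu\triangle D_i$ is.

The first two coordinates of the type add up because the $D_i$ are disjoint.
Since $\mu$ is stable, an edge blocking $\mu\triangle D_i$ meets $V(D_i)$, and
an edge blocking $\mu\triangle D$ meets $V(D)$. An edge that meets $V(D_i)$
meets no other $V(D_j)$, so it blocks $\mu\triangle D$ exactly when it blocks
$\mu\triangle D_i$. Hence the third coordinates add up too. \qed
\end{proof}

\noindent\textbf{Algorithm:} We search through packings $\mathcal F$ with at
most $q$ edges in total, starting from the empty one. If $\mathcal F$ yields a
solution, accept. Otherwise, call a move \emph{available} if it conflicts with
no member of $\mathcal F$ and adding it keeps the total at most $q$. For each
type of available move, fix one available \emph{representative}. Recurse on
$\mathcal F\cup\{D\}$ for every available move $D$ that conflicts with some
representative $R$ with $|R|\le|D|$. Reject if no branch accepts.

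\smallskip
\noindent\textbf{Correctness and Running Time:} By Lemma~\ref{lem:pack}, it
suffices to show the following: if $\mathcal F$ is properly contained in a
packing $\mathcal F^*$ that yields a solution, then some branch is again
contained in a packing that yields a solution. All moves of
$\mathcal F^*\setminus\mathcal F$ are available. Let $D$ be a smallest one, and
let $R$ represent its type. If $R$ conflicts with some
$D'\in\mathcal F^*\setminus\mathcal F$, then $|R|=|D|\le|D'|$, so the algorithm
tries $D'$. Otherwise, replacing $D$ by $R$ in $\mathcal F^*$ gives a packing
whose union has the same type. The algorithm tries $R$, since $R$ conflicts with
itself.

At most $d^{8s}$ moves of size $s$ contain a given agent. Indeed, the vertex set
of such a move is connected and has at most $2s$ agents, so it is the vertex set
of a walk of $4s$ steps from that agent. There are at most $d^{4s}$ such walks,
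and at most $(d+1)^{2s}\le d^{4s}$ choices of new partners for the agents
visited. In particular, each node of the search takes time
$d^{\OO(q)}N^{\OO(1)}$.

There are $\OO(s^3d)$ types of moves of size at most $s$, and the representative
of each has at most $2s(d+1)$ agents in its closed neighborhood. So, for an
absolute constant $c$, at most $d^{cs}$ branches at any node add a move of size
$s$. There are $2^q$ sequences of positive sizes with sum at most $q$. Hence the
search has at most $2^qd^{cq}$ nodes, which proves Theorem~\ref{thm:fpt}. \qed

\section{Conclusion}

The hardness of trading stability for size is already present in a market made
of disjoint augmenting paths, joined by single edges and governed by one ranking
of the agents. Making the paths long bounds the degree, and making them short
bounds the distance $q$. We end with two questions.
\begin{itemize}
\item Our count uses $k=t$ in an essential way. Is there an equally short proof
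for the case $t=1$ treated in~\cite{SC22}?
\item Can the connector gadgets of~\cite{CRS25} be combined with our paths to
give a comparably simple proof of \FPT inapproximability?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BMM10}
Bir\'o, P., Manlove, D.F., Mittal, S.: Size versus stability in the marriage
problem. Theor. Comput. Sci. \textbf{411}, 1828--1841 (2010)

\bibitem{CHSY18}
Chen, J., Hermelin, D., Sorge, M., Yedidsion, H.: How hard is it to satisfy
(almost) all roommates? In: ICALP 2018. arXiv:1707.04316

\bibitem{CHKX06}
Chen, J., Huang, X., Kanj, I.A., Xia, G.: Strong computational lower bounds via
parameterized complexity. J. Comput. Syst. Sci. \textbf{72}, 1346--1367 (2006)

\bibitem{CRS25}
Chen, J., Roy, S., Simola, S.: FPT-approximability of stable matching problems.
arXiv:2508.10129 (2025)

\bibitem{DF95}
Downey, R.G., Fellows, M.R.: Fixed-parameter tractability and completeness II:
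On completeness for W[1]. Theor. Comput. Sci. \textbf{141}, 109--131 (1995)

\bibitem{EGNRWY}
Eiben, E., Gutin, G., Neary, P.R., Rambaud, C., Wahlstr\"om, M., Yeo, A.:
Preference swaps for the stable matching problem. arXiv:2112.15361

\bibitem{GS62}
Gale, D., Shapley, L.S.: College admissions and the stability of marriage.
Amer. Math. Monthly \textbf{69}, 9--15 (1962)

\bibitem{GS85}
Gale, D., Sotomayor, M.: Some remarks on the stable matching problem. Discrete
Appl. Math. \textbf{11}, 223--232 (1985)

\bibitem{GJRSZ}
Gupta, S., Jain, P., Roy, S., Saurabh, S., Zehavi, M.: On the (parameterized)
complexity of almost stable marriage. arXiv:2005.08150 (2020). Conference
version in: FSTTCS 2020, LIPIcs vol.~182, 24:1--24:17. Theorem numbers and
descriptions of proofs refer to the arXiv version.

\bibitem{JZC04}
Jia, W., Zhang, C., Chen, J.: An efficient parameterized algorithm for $m$-set
packing. J. Algorithms \textbf{50}, 106--117 (2004)

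\bibitem{MS20}
Mnich, M., Schlotter, I.: Stable matchings with covering constraints: A complete
computational trichotomy. Algorithmica \textbf{82} (2020). arXiv:1602.08230

\bibitem{SC22}
Schlotter, I., Cseh, \'A.: Maximum-utility popular matchings with bounded
instability. arXiv:2205.02189 (2022)

\end{thebibliography}

\end{document}
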